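\documentclass{article}

\title{Critical set families and a short proof of the\\ forbidden submatrix characterization of $D$-circularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\FD{\mathcal F_{\mathrm{Dcirc}}}
\newcommand\MI[1]{M_{\mathit I}^*(#1)}
\newcommand\MIV{M_{\mathit{IV}}}
\newcommand\cS{\mathcal S}
\newcommand\cP{\mathcal P}
\newcommand\Case[2]{\medskip\noindent Case #1: \emph{#2}}

\begin{document}

\maketitle

\begin{abstract}
In 2019, Mart\'in Safe proved that a binary matrix has the $D$-circular property exactly when it avoids thirteen sporadic matrices and two infinite families. His proof starts from the obstructions to the circular-ones property, which come from Tucker's structure theorem, and continues with a case analysis of several families of auxiliary matrices. In this work, we give a short proof that uses only the definitions. By gluing two circular orders, we show that a minimal set family that cannot be represented by arcs is a cycle plus a point or one particular family on six points. We then color the rows of the matrix red and their complements blue. The colors exclude the six-point family, and the ways of coloring the cycle give the forbidden submatrices.
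\end{abstract}

\section{Introduction}\label{sec:intro}

In 1977, Moore~\cite{Moore} found the minimal obstructions to ordering the vertices of a hypergraph so that all hyperedges, and all differences of two hyperedges, are intervals. We are concerned with the circular version of his problem. Regard a row of a binary matrix as the set of columns in which it has a $1$. The matrix has the \emph{circular-ones property} if its columns can be placed around a circle so that every row is an arc. It has the \emph{$D$-circular property} if this can be done so that, in addition, $s-r$ is an arc for all rows $r$ and $s$. The latter property appears in the work of K\"obler, Kuhnert, and Verbitsky~\cite{KKV} on proper circular-arc graphs and in that of Basu, Das, Ghosh, and Sen~\cite{Basu} on proper circular-arc bigraphs.

Safe~\cite{Safe} determined the minimal forbidden submatrices for the $D$-circular property. This is the main theorem of~\cite{Safe}, and it is Theorem~\ref{thm:main} below. The recognition algorithms of that paper and its results on circularly compatible ones and on bigraphs are built on this theorem; we do not revisit them.

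The proof in~\cite{Safe} is the only one we know of. It adds differences of rows to the matrix, a device also used in~\cite{KKV,Moore}, and looks for an obstruction to the circular-ones property in the enlarged matrix. These obstructions were derived in~\cite{SafeCirc} from Tucker's theorem on the consecutive-ones property~\cite{Tucker}. The rows of the obstruction are then traced back to the original matrix. This leads to auxiliary matrices $Q$, $R$, $U$, $W$, $X$, and $Y$, some of them indexed by words over six letters, and to four technical lemmas proved in an appendix.

We prove the same theorem without these matrices and without the theorems of~\cite{SafeCirc,Tucker}. From~\cite{Safe} we keep the plan of adding differences, passing to a column-minimal counterexample, and treating a cyclic case and a six-column case separately. Two ideas shorten the work.

The first is to determine the \emph{whole} family of rows and differences of a column-minimal counterexample, rather than one obstruction inside it. Lemma~\ref{lem:critical} does this by cutting the columns along a member of the family, ordering the two sides separately, and gluing the orders. Its statement is essentially the characterization of the circular-ones property in~\cite{SafeCirc,Tucker}, but we have not seen this proof of it elsewhere. The four-point condition used in the proof is the weak compatibility of Bandelt and Dress~\cite{BD}. The second idea is to view the complement of $s-r$ as the union of a red set $r$ and a blue set $\overline s$. Since the whole family is known and has very few members, most such unions are prohibited, and few colorings remain.

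Section~\ref{sec:defs} fixes the terminology, and Section~\ref{sec:Dcirc} contains the proof. No result from the literature is used in it.

\section{Definitions and preliminaries}\label{sec:defs}

\subsection*{Set families}

Let $V$ be a finite set, whose elements we call \emph{points}. For $S\subseteq V$, let $\overline S=V-S$. We often omit braces and commas, writing $12z$ for $\{1,2,z\}$. An \emph{arc} of a circular order of $V$ is a set of consecutive points, possibly $\emptyset$ or $V$. Complements of arcs are arcs. A set $S$ is \emph{essential} if $|S|\geq2$ and $|\overline S|\geq2$. A set that is not essential is an arc of every circular order. A \emph{pairing} of four points is one of their three partitions into two pairs.

A \emph{family} on $V$ will always mean a collection $\cS$ of subsets of $V$ that is closed under complementation. A circular order \emph{fits} $\cS$ if all members of $\cS$ are arcs, and $\cS$ is \emph{circular} if some order fits it. The \emph{trace} of $S$ on $W\subseteq V$ is $S\cap W$. The traces of the members of $\cS$ form a family $\cS|W$ on $W$, which is circular whenever $\cS$ is. We call $\cS$ \emph{critical} if it is not circular but $\cS|W$ is circular for every $W\subsetneq V$.

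For $k\geq3$, let $V_k=\{1,\ldots,k,z\}$. The \emph{edges} of $V_k$ are the pairs $12,23,\ldots,k1$. Observe that
\begin{equation}\label{eq:cycle}
\text{in no circular order of $V_k$ are all the edges arcs.}
\end{equation}
Indeed, the edges would prescribe both neighbors of each of $1,\ldots,k$, leaving no neighbor for $z$.

\subsection*{Matrices}

Matrices are binary, their columns are the points, and their rows are sets of points. The matrix $\overline M$ is obtained by complementing every row of $M$. We say that $M$ \emph{contains} $F$ (as a configuration) if $F$ can be obtained from $M$ by deleting and permuting rows and columns. The circular-ones and $D$-circular properties pass from a matrix to every matrix it contains.

\section{$D$-circular property}\label{sec:Dcirc}

Let $\MI k$ be the matrix with column set $V_k$ whose rows are the edges. Table~\ref{tab:Z} defines nine more matrices, under the names they have in~\cite{Safe}. Put
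\begin{align*}
\FD&=\{Z_1^*,Z_2^*,Z_3^*,Z_4^*,Z_5,Z_5^t,Z_6,Z_7,Z_8,
 \overline{Z_1^*},\overline{Z_2^*},\overline{Z_4^*},\overline{Z_6}\},\\
\FD^\infty&=\FD\cup\{\MI k,\overline{\MI k}\colon k\geq3\}.
\end{align*}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.15}
\begin{tabular}{llll}
\hline
Matrix & Columns & Rows & Some forced sets\\
\hline
$Z_1^*$ & $1,2,3,z$   & $123,\ 1,\ 2,\ 3$      & $1z,\ 2z,\ 3z$\\
$Z_2^*$ & $1,2,3,z$   & $123,\ 1,\ 2,\ 12$     & $1z,\ 2z,\ 12$\\
$Z_3^*$ & $1,2,3,z$   & $123,\ 1,\ 12,\ 13$    & $1z,\ 13,\ 12$\\
$Z_5$   & $2,1,3,z$   & $123,\ 1,\ 12,\ 2z$    & $1z,\ 2z,\ 12$\\
$Z_5^t$ & $1,3,2,z$   & $123,\ 23z,\ 1,\ 2$    & $1z,\ 2z,\ 12$\\
$Z_6$   & $3,2,1,z$   & $123,\ 1,\ 2,\ 3z$     & $1z,\ 2z,\ 3z$\\
$Z_7$   & $3,2,1,z$   & $123,\ 1,\ 2z,\ 3z$    & $1z,\ 2z,\ 3z$\\
\hline
$Z_4^*$ & $3,4,z,1,2$ & $34z,\ 14z,\ z$        & $12,\ 23,\ 12z,\ 23z$\\
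$Z_8$   & $4,z,1,2,3$ & $134z,\ 123z,\ 1,\ 3$  & $12,\ 23,\ 34,\ 41$\\
\hline
\end{tabular}
\caption{The sporadic matrices. Writing the columns in the order shown gives the matrices of~\cite{Safe}, up to the order of the rows. Forced sets are defined in Subsection~\ref{ssec:colors}.}\label{tab:Z}
\end{table}

In Subsection~\ref{ssec:colors}, we express the $D$-circular property as the circularity of a family. We find all critical families in Subsection~\ref{ssec:critical} and examine the matrices that produce them in Subsection~\ref{ssec:matrices}. The theorem follows in Subsection~\ref{ssec:main}.

\subsection{Connection with circular families}\label{ssec:colors}

Let $M$ be a matrix with column set $V$. A set is \emph{red} if it is a row of $M$, $\emptyset$, or $V$. It is \emph{blue} if its complement is red, and \emph{colored} if it is red or blue (possibly both). A point has the colors of its singleton. A set is \emph{forced} if it is the union of a red set and a blue set. Let $\cS(M)$ be the family consisting of the forced sets and their complements.

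As $\emptyset$ has both colors, colored sets are forced. A forced pair is either colored or \emph{bicolored}, by which we mean that one of its points is red and the other is blue. Replacing $M$ by $\overline M$ exchanges the colors, so $\cS(\overline M)=\cS(M)$. Deleting the columns outside a set $W$ turns $\cS(M)$ into $\cS(M)|W$.

\begin{lem}\label{lem:S}
A matrix $M$ has the $D$-circular property if and only if $\cS(M)$ is circular.
\end{lem}
\begin{proof}
The complements of the forced sets are the sets $s-r$ with $r$ and $s$ red. These are the rows, the differences of two rows, the complements of rows, $\emptyset$, and $V$. All of them are arcs exactly when the rows and their differences are.
\end{proof}

\begin{lem}\label{lem:necessary}
No matrix $F\in\FD^\infty$ has the $D$-circular property.
\end{lem}
\begin{proof}
The column set of $F$ is some $V_k$, and every edge belongs to $\cS(F)$. For $\MI k$ this is clear. For the matrices in Table~\ref{tab:Z}, the last column lists each edge or its complement. The remaining matrices are complements of these. Now apply~\eqref{eq:cycle} and Lemma~\ref{lem:S}.
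\end{proof}

\subsection{Critical families}\label{ssec:critical}

The two outcomes of the next lemma correspond to the obstructions $\MI k$ and $\MIV$ of~\cite{SafeCirc}, taken up to complementation of individual rows.

\begin{lem}\label{lem:critical}
If $\cS$ is a critical family on $V$, then the points can be named so that one of the following holds:
\begin{enumerate}[(i)]
\item $V=V_k$ for some $k\geq3$, and the essential members of $\cS$ are exactly the edges and their complements;
\item $V=\{a_1,a_2,a_3,b_1,b_2,b_3\}$, and the essential members of $\cS$ are exactly $a_1a_2a_3$, $a_1b_1$, $a_2b_2$, $a_3b_3$, and their complements.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly $|V|\geq4$. In a circular order of four points, the only sets that are not arcs are the two diagonals, and any pairing can be made the pairing into diagonals. Hence a family on four points fails to be circular exactly when it includes all three pairings. If $|V|=4$, this gives (i) with $k=3$. So let $|V|\geq5$. By criticality,
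\begin{equation}\label{eq:four}
\text{there are no four points on which the traces of $\cS$ include all three pairings.}
\end{equation}

Suppose first that every essential member is a pair or the complement of a pair. The pairs in $\cS$ form a graph on $V$, whose degrees are at most $2$ by~\eqref{eq:four}. If this graph were a spanning cycle or a disjoint union of paths, $\cS$ would be circular. So it has a cycle that misses some point $z$. By~\eqref{eq:cycle} and criticality, $V$ consists of this cycle and $z$. The degree bound allows no further pairs, and (i) holds.

From now on, let $A\in\cS$ and $B=\overline A$ both have at least three points. Call a member of $\cS$ \emph{crossing} if both it and its complement meet both $A$ and $B$. Let $S$ and $T$ be crossing. Then
\begin{equation}\label{eq:nested}
\text{if $A$ meets $S\cap T$ and $\overline S\cap\overline T$, then $S\cap B$ and $T\cap B$ are comparable by inclusion.}
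\end{equation}
Otherwise, take points of $A$ in $S\cap T$ and in $\overline S\cap\overline T$, and points of $B$ in $S-T$ and in $T-S$. On these four points, $A$, $S$, and $T$ give three different pairings, contrary to~\eqref{eq:four}. Of course,~\eqref{eq:nested} also holds with $A$ and $B$ exchanged.

If the traces of $S$ and $T$ on $A$ are comparable, the hypothesis of~\eqref{eq:nested} holds. By symmetry, the traces on $A$ are therefore comparable if and only if the traces on $B$ are; in this case we call $S$ and $T$ \emph{parallel}. If the traces on $A$ are incomparable, then~\eqref{eq:nested} applies to $S$ and $\overline T$. Thus $S$ is always parallel to $T$ or to $\overline T$.

Fix a crossing member $S_3$ and let $\cP$ consist of the crossing members parallel to it. (If there are no crossing members, let $\cP$ be empty.) Then $\cP$ contains each crossing member or its complement.

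\Case{1}{Every two members of $\cP$ are parallel.}
The traces of $\cP$ on $A$ form a chain of nonempty proper subsets of $A$, and likewise on $B$. So there are distinct points $a,a'\in A$ and $b,b'\in B$ such that every member of $\cP$ contains $a$ and $b$ and avoids $a'$ and $b'$. Since $|A|,|B|\geq3$, the restrictions of $\cS$ to $A\cup\{b,b'\}$ and to $B\cup\{a,a'\}$ are circular. In orders that fit them, $A$ and $B$, respectively, are arcs. Up to reversal, these orders thus read
\[ x_1,\ldots,x_p,b,b'\qquad\text{and}\qquad a',a,y_1,\ldots,y_q. \]
Glue them into the circular order $x_1,\ldots,x_p,y_1,\ldots,y_q$ of $V$. Each $S\in\cP$ contains $b$ but not $b'$, so $S\cap A$ is a final segment of $x_1,\ldots,x_p$. Likewise, $S\cap B$ is an initial segment of $y_1,\ldots,y_q$. Hence all crossing members are arcs. A noncrossing member is, up to complementation, a subset of $A$ or of $B$, and so an interval of $x_1,\ldots,x_p$ or of $y_1,\ldots,y_q$. The glued order therefore fits $\cS$, a contradiction.

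\Case{2}{Some $S_1,S_2\in\cP$ are not parallel.}
Choose points of $A$ in $S_1-S_2$ and in $S_2-S_1$. The set $S_3\cap A$ is comparable with the incomparable sets $S_1\cap A$ and $S_2\cap A$, so it contains both or is contained in both. Choose a third point in $A-S_3$ or in $A\cap S_3$, respectively. In either case, the three points can be named $a_1,a_2,a_3$ so that each $S_i$ separates $a_i$ from the other two. Choose $b_1,b_2,b_3\in B$ in the same way.

Suppose that $W$ contains $a_1,a_2,a_3$ and meets $B$, and that some order fits $\cS|W$. Let $a_m$ be the middle one of $a_1,a_2,a_3$ along the arc $A\cap W$. Then
\begin{equation}\label{eq:middle}
\text{an arc containing $a_m$ but neither of the other two lies within $A$.}
\end{equation}
This applies to the trace of $S_m$ or of $\overline{S_m}$, so $S_m$ separates no two points of $B\cap W$.

This is impossible if $W$ consists of all six chosen points. By criticality, $V$ has no other points. Now take $W=V-\{b_i\}$, for which a fitting order exists. Each $S_j$ with $j\neq i$ separates the two points of $B\cap W$, so $m=i$. By~\eqref{eq:middle}, every member with trace $\{a_i\}$ on $A$ is a subset of $a_ib_i$. In particular, one of the crossing members $S_i$ and $\overline{S_i}$ equals $a_ib_i$. Symmetrically, every member with trace $\{b_i\}$ on $B$ is a subset of $a_ib_i$. Up to complementation, each essential member other than $A$ and $B$ meets $A$ or $B$ in exactly one point, and so equals some $a_ib_i$. Hence (ii) holds.
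\end{proof}

\subsection{Matrices with a critical family}\label{ssec:matrices}

We begin by showing that the second outcome does not come from any matrix.

\begin{lem}\label{lem:six}
There is no matrix $M$ for which $\cS(M)$ is as in Lemma~\ref{lem:critical}(ii).
\end{lem}
\begin{proof}
Suppose otherwise, and let $A=a_1a_2a_3$ and $B=b_1b_2b_3$. One of $A$ and $B$ is forced. Its colored proper subsets have at most one point, so it is itself colored. By symmetry, assume that $A$ is red and $B$ is blue. As $A\cup\{b_i\}$ and $B\cup\{a_i\}$ are not in $\cS(M)$, neither $b_i$ nor $a_ib_i$ is blue, and neither $a_i$ nor $a_ib_i$ is red. Thus $A$ and $B$ are the only colored essential sets. The four-point set $\overline{a_ib_i}$ includes neither of them, so it is not forced. Hence each $a_ib_i$ is forced, which requires $a_i$ to be blue and $b_i$ to be red. But then $a_1b_2$ is forced, a contradiction.
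\end{proof}

For the first outcome, we treat $k=3$ and $k\geq4$ separately. Each case below assumes that the earlier ones fail. We sometimes exchange the colors, that is, replace $M$ by $\overline M$. Whenever we do so, both the matrix found and its complement are in $\FD^\infty$.

\begin{lem}\label{lem:three}
If $\cS(M)$ is as in Lemma~\ref{lem:critical}(i) with $k=3$, then $M$ contains a matrix in $\FD^\infty$.
\end{lem}
\begin{proof}
Each pairing has a forced part. Since the complement of a blue pair is red, each pairing has a red part or a bicolored part. The names of the four points may be permuted freely.

\Case{1}{Some point has both colors, a second point is red, and a third is blue.}
Naming them $1$, $2$, and $z$, we obtain the rows $1$, $23z$, $2$, $123$ of $Z_5^t$.

\Case{2}{At least two pairings have a bicolored part.}
Two such parts share a point, so call them $1z$ and $2z$. Since Case~1 fails, we may assume, exchanging the colors if necessary, that $z$ is blue and that $1$ and $2$ are red. So $123$, $1$, and $2$ are rows. If $12$ or $3z$ is red, we obtain $Z_2^*$ or $Z_6$, respectively. Otherwise, $12$ or $3z$ is bicolored. Since Case~1 fails, neither $1$ nor $2$ is blue, and we cannot have $z$ red and $3$ blue. So $3$ is red, and we obtain $Z_1^*$.

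\Case{3}{Exactly one pairing has a bicolored part.}
Say that $1$ is red and $z$ is blue, so that $123$ and $1$ are rows. One of $12$ and $3z$ is a row, and so is one of $13$ and $2z$. The rows $12,13$ give $Z_3^*$, and the rows $3z,2z$ give $Z_7$. The rows $12,2z$ give $Z_5$, as do $3z,13$ after exchanging the names $2$ and $3$.

\Case{4}{No pairing has a bicolored part.}
Take a red pair from each pairing. Any two of these pairs meet, so they form a triangle or a star. That is, they are the rows of $\MI3$ or of $\overline{\MI3}$.
\end{proof}

\begin{lem}\label{lem:long}
If $\cS(M)$ is as in Lemma~\ref{lem:critical}(i) with $k\geq4$, then $M$ contains a matrix in $\FD^\infty$.
\end{lem}
\begin{proof}
Let $C=\{1,\ldots,k\}$; we may rotate and reflect its labels. Each member of $\cS(M)$ has at most $2$ or at least $k-1$ points, no pair containing $z$ is a member, and
\begin{equation}\label{eq:edge}
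\text{every forced proper subset of $C$ with at least two points is an edge.}
\end{equation}

\Case{1}{Some edge $e$ is not forced.}
Then $\overline e$, which has $k-1$ points, is the union of a red set and a blue set. Both are proper subsets of $\overline e$, as $e$ is not colored, so both have at most two points. One of them is therefore $\{z\}$, and the other is $C-e$. Hence $k=4$, and the edge opposite to any unforced edge is colored.

Relabeling and exchanging the colors if necessary, let $z$ be red and $12$ be blue. No point of $C$ is blue, as it would form a forced pair with $z$; so no edge is bicolored. By~\eqref{eq:edge}, neither $23$ nor $41$ is red. Thus, if $23$ is forced, it is blue, and if it is not, the opposite edge $41$ is blue. By reflection, assume that $23$ is blue. We obtain the rows $34z$, $14z$, $z$ of $Z_4^*$.

\Case{2}{Every edge is forced and some edge is colored.}
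Assume that $12$ is red. By~\eqref{eq:edge}, no point of $C-\{1,2\}$ is blue, and neither $23$ nor $k1$ is blue. Suppose that $23$ is not red. Then it is bicolored, with $2$ blue and $3$ red. Since $2$ is blue,~\eqref{eq:edge} shows that $k1$ is not red, so $k1$ is bicolored with $1$ blue. Now $13$ is forced, contrary to~\eqref{eq:edge}. Hence $23$ is red. Continuing around the cycle, we find that all edges are red, and we obtain $\MI k$.

\Case{3}{Every edge is bicolored.}
Choose the labels so that $1$ is red and $2$ is blue. As $13$ is not an edge, $3$ is not blue. Since $34$ is bicolored, $3$ is red and $4$ is blue. Then $14$ is forced, so it is an edge and $k=4$. We obtain the rows $1$, $3$, $134z$, $123z$ of $Z_8$.
\end{proof}

\subsection{Forbidden submatrix characterization}\label{ssec:main}

\begin{thm}[Safe~\cite{Safe}]\label{thm:main}
The following conditions on a binary matrix $M$ are equivalent:
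\begin{enumerate}[(i)]
\item $M$ has the $D$-circular property;
\item $M$ has the circular-ones property and contains no member of $\FD$;
\item $M$ contains no member of $\FD^\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:necessary}, (i) implies (ii). By~\eqref{eq:cycle}, neither $\MI k$ nor $\overline{\MI k}$ has the circular-ones property, so (ii) implies (iii).

Suppose that (i) fails. By Lemma~\ref{lem:S}, $\cS(M)$ is not circular. Let $W$ be a minimal set of columns such that $\cS(M)|W$ is not circular, and let $M'$ consist of these columns of $M$. Then $\cS(M')=\cS(M)|W$ is critical. By Lemmas~\ref{lem:critical} and~\ref{lem:six}, it is as in Lemma~\ref{lem:critical}(i). By Lemmas~\ref{lem:three} and~\ref{lem:long}, $M'$ contains a member of $\FD^\infty$, and so (iii) fails.
\end{proof}

Finally, we check that the forbidden submatrices are minimal.

\begin{cor}[\cite{Safe}]
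Every proper submatrix of a matrix $F\in\FD^\infty$ has the $D$-circular property.
\end{cor}
\begin{proof}
Let $V_k$ be the column set of $F$. Every essential member of $\cS(F)$ is an edge or the complement of an edge. This is automatic for $k=3$. For $k\geq4$, it suffices to look at the rows of $\MI k$, $Z_4^*$, and $Z_8$ and at their differences. The essential differences are edges for the first two matrices, and are $12z$, $23z$, $34z$, $14z$ for $Z_8$.

It follows that deleting any column yields the $D$-circular property. If $z$ is deleted, use the order $1,\ldots,k$; if $i$ is deleted, use the same order with $z$ in place of $i$. By Theorem~\ref{thm:main}, a proper submatrix without the property would thus contain some $F'\in\FD^\infty$ with as many columns as $F$ and fewer rows. Then $k\leq4$, $F$ has four rows, and $F'$ has three. If $k=3$, then $F'$ has three rows of size $2$, whereas $F$ has at most two. If $k=4$, the row sizes of $F'$ are $3,3,1$ or $2,2,4$, whereas those of $F$ are $4,4,1,1$ or all equal. In neither case can $F$ contain $F'$.
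\end{proof}

\end{document}
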